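\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=black, urlcolor=black, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\newenvironment{enumeratei}{\begin{enumerate}[label=\textup{(\roman*)}, noitemsep, topsep=1.5mm, leftmargin=2.5em]}{\end{enumerate}}
\newenvironment{enumeratenum}{\begin{enumerate}[label=\textup{(\arabic*)}, noitemsep, topsep=1.5mm, leftmargin=2.5em]}{\end{enumerate}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Edge-colouring games on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \emph{edge-colouring game} two players alternately colour the edges of a graph so that adjacent edges get different colours. The first player wants the whole graph to be coloured, and the second wants to prevent this. If the maximum degree is $\Delta$, then $2\Delta-1$ colours trivially suffice for the first player. Beveridge, Bohman, Frieze and Pikhurko conjectured in 2008 that $(2-\varepsilon)\Delta$ colours suffice, for an absolute constant $\varepsilon>0$. Keusch confirmed this when $\Delta$ is at least a constant times the logarithm of the number of vertices. We prove the conjecture for all graphs: once $\Delta$ is large, the first player wins with any number of colours not smaller than $1.96\Delta$. We also consider the degree game, in which the players just claim edges, and show that on a $d$-regular graph either player can secure $d/3-O(\sqrt d)$ edges at every vertex. This answers Beck's question whether the constant $1/4$ given by pairing can be improved. One step of the proof is phrased as a local version of the log-counting (entropy compression) argument that Grytczuk, Kozik and Micek used for nonrepetitive games.
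\end{abstract}

\maketitle

\section{Introduction}

The \emph{edge-colouring game} is played on a finite simple graph $G$ with a set of $k$ colours. Two players, Ann and Ben, take turns. A move consists in giving an uncoloured edge an \emph{available} colour, that is, one which appears on no adjacent edge. Ann wins if all edges get coloured, and Ben wins as soon as some uncoloured edge has no available colour. The \emph{game chromatic index} $\chi'_g(G)$ is the least $k$ for which Ann, moving first, has a winning strategy. If $G$ has maximum degree $\Delta\geq1$, then clearly $\Delta\leq\chi'_g(G)\leq2\Delta-1$.

The study of this parameter was started by Lam, Shiu and Xu \cite{LSX} and by Cai and Zhu \cite{CZ}. For sparse graphs it is close to $\Delta$: Cai and Zhu obtained the bound $\Delta+3d-1$ for $d$-degenerate graphs, and Bartnicki and Grytczuk \cite{BG} extended it to graphs of arboricity $d$. In 2008 Beveridge, Bohman, Frieze and Pikhurko \cite{BBFP} found graphs of arbitrarily large maximum degree with $\chi'_g(G)\geq1.008\Delta$. They conjectured that the trivial upper bound is nevertheless far from the truth, namely that there is an $\varepsilon>0$ with
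\[
\chi'_g(G)\leq(2-\varepsilon)\Delta\qquad\text{for every graph }G.
\]
They proved a bound of this form for $n$-vertex graphs with $\Delta\geq(1/2+\delta)n$, where $\delta>0$ is fixed. The strongest earlier result we know of is due to Keusch \cite{Keu}, who proved the conjecture under the assumption $\Delta\geq C\log n$. In this paper we prove it in full (Theorem \ref{thm:colouring}). We show that $\chi'_g(G)\leq1.96\Delta$ as soon as $\Delta$ exceeds an absolute constant, whatever the number of vertices. No attempt is made to optimize the factor $1.96$.

Our notion of a log comes from the way Grytczuk, Kozik and Micek \cite{GKM} handled games on nonrepetitive sequences, building on the work of Moser and Tardos \cite{MT}. There, each unsuccessful run is recorded in a \emph{log} from which all of Ann's choices can be recovered, and there turn out to be fewer logs than sequences of choices. The edge-colouring game has natural logs too. If the colours chosen by Ann at many neighbours of one vertex mostly avoid the same large set, then writing this set down once shortens the description of all these choices. The difficulty is that Ben decides where in the graph this happens, and naming the place costs $\log n$ bits. We get rid of this cost by letting each vertex keep its own count of the logs that concern it. A move involves two vertices, which may prefer different colours, so we also need a rule for settling their conflicts with an error independent of $n$. Such a rule comes from the matching polynomial.

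The same rule applies to the \emph{degree game}. Here the players alternately claim edges of a $d$-regular graph, and Ann wants to own many edges at every vertex. A pairing strategy based on a balanced orientation gives her $\lfloor d/4\rfloor$. Beck \cite{Beck} asked whether $1/4$ can be replaced by a larger constant for all graphs of large degree, and whether even $1/2-o(1)$ is possible. We answer the first question (Theorem \ref{thm:degree}) with the constant $1/3-o(1)$. We do not settle the second.

Several ingredients have earlier sources. The plan of colouring early edges unpredictably, and then colouring directly the few dangerous edges that remain, is taken from Keusch \cite{Keu}. The marking of edges in our strategy is a variant of Kierstead's activation strategy \cite{Kie}. The weights put on logs are in the spirit of Erd\H{o}s and Selfridge \cite{ES}. The balancing problem of Lemma \ref{lem:balance} is a relative of the carpool problem \cite{AANRSW} in which the graph is known beforehand. Our solution uses the recursion of Heilmann and Lieb \cite{HL} and the idea, due to Marcus, Spielman and Srivastava \cite{MSS}, of making choices one at a time while staying above the roots of a polynomial.

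We begin with the two lemmas. The degree game needs only the first of them and comes next.

\section{Preliminaries}

We write $[q]=\{1,\ldots,q\}$. We use Hoeffding's inequality \cite{Hoe} in the following form: if $B$ is a binomial random variable with $m$ trials and $t>0$, then $\Pr(B\leq\mathbb{E}B-t)\leq e^{-2t^2/m}$. Everything else is proved below.

The \emph{balancing game} is played on a finite simple graph $H$ known to Ann. Each vertex has an \emph{account}, initially equal to $0$. In each round an opponent names an edge $uv$ that has not been named before, together with a nonempty finite list of pairs $(s_i,t_i)\in[-1,1]^2$ such that $\sum_i s_i\leq0$ and $\sum_i t_i\leq0$. Ann chooses an index $i$. Then $s_i$ is added to the account of $u$, and $t_i$ to the account of $v$.

\begin{lemma}\label{lem:balance}
Let $d\geq1$. If $H$ has maximum degree at most $d$, then Ann can keep all accounts smaller than $2\sqrt d$ throughout the balancing game.
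\end{lemma}

\begin{proof}
Let $V=V(H)$. Given a graph $F$ on $V$ and real numbers $(z_x)_{x\in V}$, put
\[
\mu(X)=\sum_{M}(-1)^{|M|}\prod_{x\in X\setminus V(M)}z_x\qquad(X\subseteq V),
\]
where $M$ ranges over all matchings of $F[X]$, including the empty one. In particular $\mu(\emptyset)=1$ and $\mu(\{x\})=z_x$. Call $X$ \emph{good} if $\mu(Y)>0$ for every $Y\subseteq X$. If $x\in X$ and $X-x$ is good, let $\rho(X,x)=\mu(X)/\mu(X-x)$. Sorting the matchings by the partner of $x$, we get
\begin{equation}\label{eq:recursion}
\rho(X,x)=z_x-\sum_{y\in X:\ xy\in E(F)}\frac{1}{\rho(X-x,y)}.
\end{equation}
This has two consequences, valid whenever $X-x$ is good.
\begin{enumeratei}
\item If $x\in Y\subseteq X$, then $\rho(Y,x)\geq\rho(X,x)$.\label{it:monotone}
\item If $\mu(X)>0$, then $X$ is good.\label{it:criterion}
\end{enumeratei}
Statement \ref{it:monotone} follows by induction on $|X|$. Indeed, all terms of the sum in \eqref{eq:recursion} are positive. When $X$ is replaced by $Y$ some of them disappear, and by the induction hypothesis the others do not increase. For \ref{it:criterion}, note that if $x\in Y\subseteq X$, then $\rho(Y,x)\geq\rho(X,x)>0$, and so $\mu(Y)>0$.

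During the game let $F$ consist of the edges not yet named, and let $z_x$ be $2\sqrt d$ minus the account of $x$. Ann will keep the set $V$ good. This is enough, since then $z_x>0$ for all $x$. At the start, induction on $|X|$ and \eqref{eq:recursion} show that every $X$ is good and that $\rho(X,x)\geq2\sqrt d-d/\sqrt d=\sqrt d$ for all $x\in X$.

Suppose that $V$ is good and the opponent names $uv$. Put $W=V\setminus\{u,v\}$ and
\[
a=\rho(W+u,u)>0,\qquad b=\rho(W+v,v)>0.
\]
Let $\mu'$ be defined from the graph $F-uv$ and the present numbers $z_x$. It agrees with $\mu$ on all sets that do not contain both $u$ and $v$, while $\mu'(V)=\mu(V)+\mu(W)>\mu(W)$. On the other hand, \ref{it:monotone} applied in $F-uv$ with $X=V$, $Y=W+v$ and $x=v$ gives $\mu'(V)\leq b\,\mu(W+u)=ab\,\mu(W)$. Hence the number $\gamma=ab-\mu'(V)/\mu(W)$ satisfies
\[
0\leq\gamma<ab-1.
\]

As $\sum_i(bs_i+at_i)\leq0$, Ann can choose a pair $(s,t)$ from the list with $bs+at\leq0$. Then
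\[
(a-s)(b-t)=ab-(bs+at)+st\geq ab-1>\gamma\geq0.
\]
At least one of $s,t$ is nonpositive, so one of the factors $a-s$ and $b-t$ is positive, and therefore both are.

Let $\mu''$ be the function after this round. It is obtained from $\mu'$ by replacing $z_u$ and $z_v$ with $z_u-s$ and $z_v-t$. The polynomial $\mu'(X)$ is affine in each $z_x$ with $x\in X$, with coefficient $\mu'(X-x)$. Thus
\[
\mu''(W+u)=(a-s)\mu(W)>0,\qquad
\mu''(V)=\bigl((a-s)(b-t)-\gamma\bigr)\mu(W)>0.
\]
The set $W$ is still good. By \ref{it:criterion} so is $W+u$, and then so is $V$.
\end{proof}

We now turn to logs. Let $G$ be a finite simple graph of maximum degree at most $\Delta$, where $\Delta\geq1$, and let $q\geq3$. Consider any process during which Ann has, from time to time, to choose a number from $[q]$. Such a choice is called a \emph{draw}. Every draw takes place at an edge of $G$, which Ann learns before she chooses, and no edge is used for two draws. All other features of the process may be controlled by an opponent.

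A \emph{log} for a set $R\subseteq V(G)$ is a deterministic rule of the following kind. Just before each draw at an edge with an end in $R$, it looks at the history of the process so far, and it either stays silent or predicts the number that will be drawn. The next lemma says that Ann can make her draws almost incompressible in all parts of the graph at once.

\begin{lemma}\label{lem:logs}
Let $\mathcal R$ be a family of $r$-element subsets of $V(G)$ such that every vertex lies in at most $N$ of them. For each $R\in\mathcal R$ let $\mathcal L_R$ be a finite set of logs for $R$. Then Ann can draw so that the following holds at all times: if a log in $\mathcal L_R$ has made $\ell$ predictions and all of them were correct, then
\[
q^{\ell}\leq|\mathcal L_R|\bigl(Nq^{2\sqrt\Delta}\bigr)^{r}.
\]
\end{lemma}

\begin{proof}
Give a log weight $0$ if it has made a wrong prediction, and weight $q^j$ if it has made $j$ predictions, all correct. Let $w_R$ be the total weight of $\mathcal L_R$. Initially $w_R=|\mathcal L_R|$.

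Consider a draw at an edge $uv$ and a set $R\in\mathcal R$ meeting $\{u,v\}$. Let $f_R(i)\geq0$ be the factor by which $w_R$ is multiplied if the number $i$ is drawn; put $f_R(i)=1$ if $w_R=0$. The new weight of any log, averaged over $i\in[q]$, equals its old weight. So $f_R$ has average $1$. We \emph{charge} this factor to $u$ if $u\in R$, and to $v$ otherwise.

For $x\in R$ let $\pi_{x,R}$ be the product of the factors of $R$ charged to $x$ so far, and let $\Pi_x=\sum_{R\ni x}\pi_{x,R}$. Initially $\Pi_x\leq N$, and at all times
\begin{equation}\label{eq:product}
w_R=|\mathcal L_R|\prod_{x\in R}\pi_{x,R}\leq|\mathcal L_R|\prod_{x\in R}\Pi_x.
\end{equation}

A draw at $uv$ changes only $\Pi_u$ and $\Pi_v$. Say that drawing $i$ multiplies them by $g_u(i)$ and $g_v(i)$, where again the factor is taken to be $1$ if the quantity is already $0$. Both functions are nonnegative and have average $1$, so their values are at most $q$. With the convention $\ln0=-\infty$, put
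\[
s_i=\frac{\max\{\ln g_u(i),-1\}}{\ln q},\qquad
t_i=\frac{\max\{\ln g_v(i),-1\}}{\ln q}\qquad(i\in[q]).
\]
These numbers lie in $[-1,1]$. Since $\max\{\ln g,-1\}\leq g-1$ for all $g\geq0$, we have $\sum_is_i\leq0$ and $\sum_it_i\leq0$. Ann treats this list as a round of the balancing game on $G$, and draws the index given by Lemma \ref{lem:balance}.

We have $g_u(i)\leq q^{s_i}$ and $g_v(i)\leq q^{t_i}$. Therefore $\Pi_x\leq Nq^{2\sqrt\Delta}$ for every vertex $x$ at all times. A log as in the statement has weight $q^\ell\leq w_R$, and \eqref{eq:product} completes the proof.
\end{proof}

\section{The degree game}

\begin{theorem}\label{thm:degree}
Let Ann and Ben alternately claim the edges of a graph $G$ of maximum degree $\Delta\geq1$. Whoever starts, Ann has a strategy that gives her at least
\[
\frac{\deg(v)-2\sqrt\Delta-2}{3}
\]
edges at every vertex $v$.
\end{theorem}

\begin{proof}
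Ann runs the balancing game on $G$. When Ben claims an edge, she regards it as named with the list $(1,-1),(-1,1)$ and follows Lemma \ref{lem:balance}. We say that the end whose account goes down is \emph{called}. Ann claims a free edge at the called vertex. If there is none, or if she has to open the game, she claims an arbitrary free edge.

Suppose that at the end Ann has $a$ edges at $v$, Ben has $b$, and $v$ has been called $c$ times. The account of $v$ equals $b-2c$, so $b<2c+2\sqrt\Delta$. Every call of $v$ gives Ann an edge at $v$, unless Ben has just claimed the last free edge there. Hence $c\leq a+1$, and
\[
\deg(v)=a+b<3a+2\sqrt\Delta+2.\qedhere
\]
\end{proof}

\section{The edge-colouring game}

\begin{theorem}\label{thm:colouring}
There is a constant $\Delta_0$ such that Ann wins the edge-colouring game on every graph of maximum degree $\Delta\geq\Delta_0$ with any number $k\geq1.96\Delta$ of colours, whoever starts. Consequently, there is an $\varepsilon>0$ such that $\chi'_g(G)\leq(2-\varepsilon)\Delta(G)$ for every graph $G$.
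\end{theorem}

\begin{proof}
The second statement follows from the first with $\varepsilon=1/\Delta_0$, where we may assume $\Delta_0\geq50$. Indeed, $\lceil1.96\Delta\rceil\leq1.98\Delta$ for $\Delta\geq\Delta_0$, and $2\Delta-1\leq(2-\varepsilon)\Delta$ for $\Delta<\Delta_0$.

Let $G$ have maximum degree $\Delta$, which is assumed to be larger than a suitable absolute constant. Let the colours be $1,\ldots,k$. We may suppose that $k<2\Delta$, since otherwise Ann cannot lose. Put
\[
m=\lceil\Delta/6\rceil,\qquad q=20\Delta,\qquad r=72000.
\]
At any moment, $S(v)$ denotes the set of colours on the edges at $v$, and $|S(v)|$ is the \emph{load} of $v$. As long as the game is not over, every uncoloured edge has an available colour, so all moves prescribed below are possible. We first explain how Ann chooses colours, and then how she chooses edges.

Some of Ann's moves are made by draws. To colour an edge by a draw, she lists its available colours as $a_1<\cdots<a_p$, draws a number $i\in[q]$, and uses the colour $a_j$ with $j\equiv i\pmod p$. We say that $i$ \emph{stands for} this colour. A vertex is \emph{finished} once $m$ draws have taken place at its edges. An edge is \emph{live} if it is uncoloured and neither of its ends is finished. Draws will take place only at live edges, so no vertex takes part in more than $m$ of them. Note that a live edge has been live since the beginning of the game.

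Let $T$ be a set of colours. For a given draw, arrange the numbers of $[q]$ in a row: first those that stand for colours in $T$, then the others, each group in increasing order. The position of a number in this row is its \emph{$T$-rank}. A sequence in $[q]^m$ is \emph{skew} if at most $\Delta/25$ of its terms lie in $[q/4]$. A finished vertex \emph{misses} $T$ if the $T$-ranks of the numbers chosen in its $m$ draws, taken in the order of time, form a skew sequence.

\begin{claim}\label{cl:few}
However the live edges used for draws are selected, Ann can draw so that at all times, for every vertex $v$ and every $T\subseteq[k]$, fewer than $r$ neighbours of $v$ miss $T$.
\end{claim}

\begin{proof}
Let $\mathcal R$ consist of all $r$-element sets of vertices that have a common neighbour. Every vertex lies in at most $N=\Delta^r$ of them. For $R\in\mathcal R$, a log in $\mathcal L_R$ is given by a set $T\subseteq[k]$ and a skew sequence $\sigma_u$ for each $u\in R$. It is decoded as follows. Before a draw at an edge meeting $R$, take an end $u$ of this edge that lies in $R$; if both ends do, take the earlier one in a fixed order of the vertices. If this is the $j$th draw at $u$, predict the number whose $T$-rank is the $j$th term of $\sigma_u$.

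We count the logs. In a uniformly random sequence from $[q]^m$, the number of terms lying in $[q/4]$ is binomial with mean $m/4\geq\Delta/25+\Delta/600$. As $m\leq\Delta/5$, Hoeffding's inequality shows that there are at most $q^me^{-\Delta/36000}$ skew sequences. Hence
\[
|\mathcal L_R|\leq2^{2\Delta}q^{rm}e^{-2\Delta}\leq q^{rm}e^{-\Delta/2}.
\]

Let Ann draw according to Lemma \ref{lem:logs}. Suppose that at some moment all vertices of a set $R\in\mathcal R$ miss the same set $T$. Then $T$, together with the actual sequences of $T$-ranks, is a log in $\mathcal L_R$, and it has predicted correctly every draw at an edge meeting $R$. At most $\binom r2$ edges have both ends in $R$, so there have been at least $rm-\binom r2$ such draws. By the lemma,
\[
q^{rm-\binom r2}\leq q^{rm}e^{-\Delta/2}\bigl(\Delta^rq^{2\sqrt\Delta}\bigr)^r.
\]
Since $r$ is a constant and $q=20\Delta$, taking logarithms gives $\Delta/2=O(\sqrt\Delta\log\Delta)$. This is false for large $\Delta$.
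\end{proof}

From now on Ann draws as in Claim \ref{cl:few}. A vertex is \emph{old} if its load is at least $0.95\Delta$. Right after the move that makes $v$ old, Ann records the set $T_v=S(v)$ and the set of \emph{urgent} edges
\[
U_v=\{vu\in E(G):\ u\text{ is finished and misses }T_v\}.
\]
These sets are never changed later, and until that moment we put $U_v=\emptyset$. By Claim \ref{cl:few} we have $|U_v|<r$. The vertex $v$ is \emph{busy} if $U_v$ contains an uncoloured edge. Thus a busy vertex has been busy ever since it became old.

Ann also marks some edges. Initially no edge is marked, and marks are never removed. To \emph{serve} a vertex $v$ means to do the following.
\begin{enumeratenum}
\item If $v$ is busy, take an uncoloured edge $vu\in U_v$. If $vu$ is unmarked and $u$ is busy too, mark $vu$ and serve $u$. Otherwise give $vu$ any available colour.\label{rule:urgent}
\item If $v$ is not busy and there is a live edge at $v$, colour one such edge by a draw.\label{rule:draw}
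\item If neither case applies, do nothing.
\end{enumeratenum}
This procedure ends, as a new edge is marked each time it passes to another vertex. It colours at most one edge. Each service of a busy vertex $v$ marks or colours an edge of $U_v$, and so
\begin{equation}\label{eq:services}
\text{every vertex is served at most $2r$ times while it is busy.}
\end{equation}

To decide whom to serve, Ann runs a second balancing game, separate from the one inside Lemma \ref{lem:logs}. Its graph $H$ has two vertices $v^0,v^1$ for each $v\in V(G)$, and the four edges $u^iv^j$ for each $uv\in E(G)$. The maximum degree of $H$ is $2\Delta$. The \emph{current copy} of $v$ is $v^1$ if $v$ is old, and $v^0$ otherwise. To \emph{report} an edge $uv$ of $G$, Ann names the edge of $H$ joining the current copies of $u$ and $v$, with the list $(1,-1),(-1,1)$, and follows Lemma \ref{lem:balance}. As before, the end whose account goes down is \emph{called}. No edge of $G$ will be reported twice. Since $2\sqrt{2\Delta}<3\sqrt\Delta$, each copy of each vertex satisfies at all times
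\begin{equation}\label{eq:calls}
\#\{\text{reports involving this copy}\}\leq2\,\#\{\text{calls of this copy}\}+3\sqrt\Delta.
\end{equation}

We can now describe a turn of Ann. She keeps a set of \emph{pending} edges, initially empty, and each edge coloured by Ben is put into it. On her turn she removes a pending edge from this set, reports it, and serves the called vertex. If the service colours an edge, her turn is over. If not, she repeats this with another pending edge. If there is no pending edge left and she has not yet moved, she makes an \emph{idle} move: she gives any uncoloured edge any available colour, and this edge becomes pending.

By induction, at most one edge is pending after each turn of Ann, so at most two are pending at any time. Call an edge \emph{plain} if it was coloured by Ben or in an idle move. Every coloured edge is plain, or was coloured under rule \ref{rule:urgent}, or was coloured by a draw. All plain edges, with at most two exceptions, have been reported.

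The next two claims refer to the position after any completed move, and to the initial position.

\begin{claim}\label{cl:live}
An end of a live edge has load at most $0.51\Delta$.
\end{claim}

\begin{proof}
Let $v$ be an end of a live edge. As $v$ is not finished, fewer than $m$ edges at $v$ were coloured by draws. For the same reason no edge $wv$ belongs to $U_w$. So all edges at $v$ coloured under rule \ref{rule:urgent} belong to $U_v$, and there are fewer than $r$ of them.

There has always been a live edge at $v$. Thus every call of $v$ either found $v$ busy or led, by rule \ref{rule:draw}, to a draw at $v$. By \eqref{eq:services}, the vertex $v$ has been called at most $m+2r$ times. Applying \eqref{eq:calls} to both copies of $v$, we see that there are at most $2(m+2r)+6\sqrt\Delta+2$ plain edges at $v$. Altogether the load of $v$ is at most
\[
3m+5r+6\sqrt\Delta+2\leq0.51\Delta.\qedhere
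\]
\end{proof}

\begin{claim}\label{cl:busy}
A busy vertex has load smaller than $0.96\Delta$.
\end{claim}

\begin{proof}
Let $v$ be busy. When it became old, its load was smaller than $0.95\Delta+1$. We count the edges at $v$ coloured since then. During this whole period $v$ was busy, so by \eqref{eq:services} it was served, and in particular called, at most $2r$ times.

By Claim \ref{cl:live}, none of the edges in question was coloured by a draw. Among those coloured under rule \ref{rule:urgent}, fewer than $r$ belong to $U_v$. Any other such edge $wv$ was coloured while $w$ was being served. Since $v$ was busy, the edge was already marked. As $wv\notin U_v$, it was marked in a service of $w$ at a time when $v$ was busy, and this marking was followed at once by a service of $v$. Different edges give different services, so there are at most $2r$ such edges.

Finally, all reports of edges at $v$ in this period involved the copy $v^1$. By \eqref{eq:calls}, at most $4r+3\sqrt\Delta+2$ of the edges in question are plain. Hence the load of $v$ is smaller than
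\[
0.95\Delta+7r+3\sqrt\Delta+3<0.96\Delta.\qedhere
\]
\end{proof}

Suppose now that Ben wins, and let $uv$ be an uncoloured edge with no available colour in the final position. Write $S^*(u)$ and $S^*(v)$ for the final sets of colours at its ends. They cover $[k]$, and each has fewer than $\Delta$ elements. Putting $h=2\Delta-k$, we get
\begin{equation}\label{eq:blocked}
|S^*(u)|,\,|S^*(v)|>0.96\Delta\qquad\text{and}\qquad|S^*(u)\cap S^*(v)|\leq h\leq\Delta/25.
\end{equation}

The edge $uv$ was live at the start, and by Claim \ref{cl:live} it is not live at the end. As it is uncoloured, it ceased to be live when one of its ends, say $u$, became finished. Just before that move the load of $v$ was at most $0.51\Delta$. So $v$ became old later, when $u$ was already finished. We show that $u$ misses the set $T=T_v$.

Consider any of the $m$ draws at $u$. Let $uw$ be its edge, and let $A$ be the set of colours then available for $uw$. The edge $uw$ was live, so at most $0.51\Delta$ colours appeared at $w$. Since $T\subseteq S^*(v)$, by \eqref{eq:blocked} at most $h$ colours of $T$ appeared at $u$. As $|T|\geq0.95\Delta$, it follows that
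\[
|A\cap T|\geq0.44\Delta-h,\qquad|A\setminus T|\leq k-|T|\leq1.05\Delta-h.
\]
The quotient $(0.44\Delta-h)/(1.05\Delta-h)$ decreases with $h$, and $h\leq0.04\Delta$, so it is at least $40/101$. Hence $|A\cap T|\geq\frac{40}{141}|A|$. At least $q/|A|-1$ numbers stand for each colour of $A$. Thus the count of numbers standing for colours in $T$ is at least
\[
\frac{|A\cap T|}{|A|}\bigl(q-|A|\bigr)\geq\frac{40}{141}\cdot18\Delta>5\Delta=\frac q4.
\]
Therefore, if the number drawn had $T$-rank at most $q/4$, then the edge $uw$ received a colour from $T$. This colour lies in $S^*(u)\cap S^*(v)$.

Different edges at $u$ have different colours, so by \eqref{eq:blocked} this happened in at most $\Delta/25$ of the draws at $u$. In other words, $u$ misses $T_v$, and so $uv\in U_v$. But $uv$ is uncoloured, which means that $v$ is busy in the final position. By Claim \ref{cl:busy} its load is smaller than $0.96\Delta$, contrary to \eqref{eq:blocked}. Hence Ann wins.
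\end{proof}

\end{document}
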